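\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Amin}{A_{\mathrm{min}}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\title{Extremal Lagrangian tori via meromorphic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
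A Lagrangian torus in the closed ball $\bar B^{2n}(1)$ is extremal if the least positive area of a disk that it bounds is as large as possible. Cieliebak and Mohnke conjectured that such a torus is contained in the boundary sphere. Faisal proved this using symplectic field theory, and Faisal and Li proved it again using chain level string topology. We give a short proof from the Leray--Schauder degree and the basic regularity and bubbling theorems for holomorphic disks. A Borsuk--Ulam argument produces a degenerating sequence of meromorphic disks with boundary on the torus. Their bubbles are forced to sit at $n$ equally spaced points of the circle, and what remains is a Hopf circle through a prescribed point of the torus. The method also computes the Lagrangian capacity of convex toric domains and proves the conjecture for them.
\end{abstract}
\tableofcontents
\parskip=4pt

\section{Introduction and statements of results}
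\subsection{Introduction}
We work in $\C^n$ with the symplectic form $\omega=d\lambda$, where $\lambda=\frac12\sum_j(x_jdy_j-y_jdx_j)$. A closed set $\Omega\subset\R^n_{\geq0}$ determines the toric domain
\[X_\Omega:=\{z\in\C^n:(\pi|z_1|^2,\dots,\pi|z_n|^2)\in\Omega\}.\]
It is called convex if $\widehat\Omega:=\{x\in\R^n:(|x_1|,\dots,|x_n|)\in\Omega\}$ is convex. Its diagonal is the supremum of the numbers $\delta$ with $(\delta,\dots,\delta)\in\Omega$. The main example is the ball
\[\bar B^{2n}(1):=\{z\in\C^n:\pi|z|^2\leq1\},\]
whose diagonal is $1/n$. Ellipsoids, polydisks and the cylinders $\bar B^{2k}(1)\times\C^l$ are also convex toric domains. All Lagrangian tori below are smoothly embedded.

\begin{definition}[Cieliebak--Mohnke \cite{CM}]
The symplectic area of a Lagrangian torus $L\subset X\subset\C^n$ is
\[\Amin(L):=\inf\Big\{\int_A\omega\ :\ A\in\pi_2(X,L),\ \int_A\omega>0\Big\}\in[0,\infty].\]
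The Lagrangian capacity $c_L(X)$ is the supremum of $\Amin(L)$ over the Lagrangian tori in $X$. A torus attaining this supremum is called extremal.
\end{definition}

We only consider contractible $X$. By Stokes' theorem $\Amin(L)$ is then the infimum of the positive periods of the closed form $\lambda|_L$, so it does not depend on $X$. A convex toric domain of diagonal $\delta\in(0,\infty)$ contains the product of $n$ circles of area $\delta$. Hence
\begin{equation}\label{lower}
c_L(X_\Omega)\geq\delta,\qquad\text{and in particular}\qquad c_L(\bar B^{2n}(1))\geq\frac1n.
\end{equation}
Cieliebak and Mohnke showed by neck-stretching that equality holds for the ball \cite[Corollary 1.3]{CM}. Prompted by a question of Lazzarini, they made the following prediction about the tori that realize it.

\begin{conjecture}[Cieliebak--Mohnke {\cite[Conjecture 1.9]{CM}}]\label{conj}
An extremal Lagrangian torus in $\bar B^{2n}(1)$ is a subset of the sphere $\partial\bar B^{2n}(1)$.
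\end{conjecture}

Dimitroglou Rizell \cite{DR} settled the case $n=2$ with four-dimensional intersection theory. Faisal \cite[Theorem 1.7]{F} proved the conjecture for all $n$. He stretches the neck for lines in $\mathbb{CP}^n$ with a tangency constraint, counts the limiting buildings with the Borman--Sheridan class, and glues to obtain a disk of small area through a given point of the torus. Faisal and Li \cite{FL} then found a second proof, based on an $S^1$-equivariant version of the chain level string topology of Fukaya and Irie. Their proof applies to all oriented spin aspherical Lagrangians in a large class of Liouville domains.

\subsection{Statements of results}
The purpose of this article is to give an elementary proof of Conjecture \ref{conj}.

\begin{theorem}[Faisal \cite{F}]\label{ball}
Let $n\geq1$. Every Lagrangian torus $L\subset\bar B^{2n}(1)$ with $\Amin(L)\geq1/n$ is contained in $\partial\bar B^{2n}(1)$. In particular, by \eqref{lower}, this holds for every extremal Lagrangian torus.
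\end{theorem}

The proof needs no neck-stretching, transversality, gluing or orientation of moduli spaces. It uses no result of \cite{CM,DR,F,FL}, not even the value of the capacity. With one more step it gives a weighted version. For $a>0$ and $w\in\R^n$ put
\begin{equation}\label{Hw}
H_w(z):=\sum_{j=1}^nw_j\big(\pi|z_j|^2-a\big).
\end{equation}

\begin{theorem}\label{weighted}
Let $L\subset\C^n$ be a Lagrangian torus with $\Amin(L)\geq a>0$, and let $w\in\R^n_{\geq0}\setminus\{0\}$. If $H_w\leq0$ on $L$, then $H_w=0$ on $L$.
\end{theorem}

The sets $\{H_w\leq0\}$ are the ellipsoids and ellipsoidal cylinders of diagonal $a$. So Theorem \ref{weighted} covers the cylinders and the four-dimensional toric domains of \cite[Theorems 1.8 and 1.11]{F}. It also recovers the following result of \cite{FL}.

\begin{corollary}\label{toric}
A convex toric domain $X_\Omega$ of diagonal $\delta\in(0,\infty)$ has $c_L(X_\Omega)=\delta$, and its extremal Lagrangian tori are contained in $\partial X_\Omega$.
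\end{corollary}
\begin{proof}[Proof of Corollary \ref{toric}]
The point $(\delta,\dots,\delta)$ lies on the boundary of the convex set $\widehat\Omega$. Hence there is $w\neq0$ with $\sum w_jx_j\leq\delta\sum w_j$ on $\widehat\Omega$. Testing on $(\delta,\dots,-\delta,\dots,\delta)$ gives $w_j\geq0$. Thus $X_\Omega\subset\{H_w\leq0\}$ with $a=\delta$. By Theorem \ref{weighted}, a torus $L\subset X_\Omega$ with $\Amin(L)\geq\delta$ lies in $\{H_w=0\}$, and therefore in $\partial X_\Omega$. If $\Amin(L)>\delta$, the same would apply to $tL$ for $t<1$ close to $1$, although $H_w<0$ on $tL$. Together with \eqref{lower}, this proves both claims.
\end{proof}

Here is the idea for the ball. Fix $p\in L$. We consider loops $\gamma$ that are contractible in $L$ and extend to the unit disk with at most a simple pole at the origin. Rotation of the disk acts on these loops. A Borsuk--Ulam argument gives such loops with $\int|\dot\gamma|^2d\theta\to\infty$, for which the first $n-1$ trigonometric moments of $|\dot\gamma|^2d\theta$ vanish. After normalization these measures concentrate at the bubble points. A probability measure with these moments cannot live on fewer than $n$ points, so at least $n$ bubbles form. Each has area at least $1/n$, and this uses up all the area available. The limiting loop must then be a Hopf circle on the boundary sphere. A sign condition on the $n$th moment keeps the bubbles away from $1\in S^1$, which allows us to keep $\gamma(1)=p$ in the limit.

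Several ideas in this argument come from earlier work. The harmonic extensions of our loops solve Gromov's equation $\bar\partial u=\mathrm{const}$, and we use his graph construction \cite{G}; Sikorav \cite{Si} extracted area bounds from that equation. Forcing a line to break into many disks is the strategy of \cite{CM}, and our moment conditions replace their tangency constraint. Our limiting loop plays the part of the small disk in \cite{DR,F}. The rotation symmetry of loops was exploited for Lagrangian tori by Viterbo \cite{V}, and it is what forces many disks in \cite{FL}. Degree theory for nonlinear Riemann--Hilbert problems goes back to Shnirelman \cite{Sh}, and the reduction to the Leray--Schauder degree by a parametrix follows Fitzpatrick and Pejsachowicz \cite{FP}. What we believe to be new is the use of the moments of $|\dot\gamma|^2d\theta$ to control the number and position of the bubbles.

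Section \ref{framework} recalls the standard tools, and Section \ref{loops} constructs the loops. Theorem \ref{ball} is proved in Section \ref{proofball} and Theorem \ref{weighted} in Section \ref{proofweighted}.

\section{Analytic and topological framework}\label{framework}
\subsection{Regularity and bubbling}
Let $D\subset\C$ be the closed unit disk. Let $D_+:=\{s\in\C:|s|<1,\ \operatorname{Im}s\geq0\}$, with boundary $\partial D_+=(-1,1)$. The following is all that we need about holomorphic curves.

\begin{theorem}[Gromov \cite{G}; see {\cite[Theorems B.4.1 and 4.6.1]{MS}}]\label{gromov}
Let $K$ be a closed Lagrangian submanifold of a closed symplectic manifold $(M,\tilde\omega)$, and let $J$ be a tame almost complex structure.
\begin{enumerate}
\item[(1)] A $J$-holomorphic map $(D,\partial D)\to(M,K)$ of class $W^{1,4}$ is smooth.
\item[(2)] Let $\hbar>0$ be a lower bound for the areas of the nonconstant $J$-holomorphic spheres in $M$ and disks with boundary on $K$. Let $\Sigma$ be $D$ or $D_+$, let $J_\nu\to J$ in $C^\infty$, and let $u_\nu:(\Sigma,\partial\Sigma)\to(M,K)$ be $J_\nu$-holomorphic maps of bounded area. After passing to a subsequence, there are a finite set $Z\subset\Sigma$ and a smooth $J$-holomorphic map $u:(\Sigma,\partial\Sigma)\to(M,K)$ such that $u_\nu\to u$ in $C^\infty_{\mathrm{loc}}(\Sigma\setminus Z)$ and
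\[\liminf_{\nu\to\infty}\int_Uu_\nu^*\tilde\omega\geq\hbar\]
for every neighborhood $U$ of a point of $Z$. Consequently,
\[\int_\Sigma u^*\tilde\omega+\hbar\,\#Z\leq\liminf_{\nu\to\infty}\int_\Sigma u_\nu^*\tilde\omega.\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{lattice}
We apply this to uniformly bounded maps into a symplectic vector space, which we make closed by dividing by a large lattice. The quotient has no nonconstant holomorphic spheres, and disks lift to the vector space. So $\hbar$ can be any positive lower bound for the positive areas of disks with boundary on $K$ in the vector space.
\end{remark}

\subsection{The degree of an equivariant map}\label{degree}
Let $B$ be a closed ball around the origin in a Hilbert space. Suppose that $F:B\to\text{(that space)}$ is continuous, that $F-\mathrm{id}$ has relatively compact image, and that $F$ has no zero on $\partial B$. Then $F$ has a Leray--Schauder degree \cite[\S8]{D}. The degree is invariant under homotopies that satisfy these conditions jointly in all variables, and it vanishes if $F$ has no zero. If $Q_\ell$ are orthogonal projections of finite rank converging strongly to the identity, then for large $\ell$ the map $Q_\ell F$ has no zero on $\partial B\cap\operatorname{im}Q_\ell$, and its Brouwer degree on $B\cap\operatorname{im}Q_\ell$ is the degree of $F$.

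The next lemma is a classical Borsuk--Ulam theorem for the circle; see \cite{FHR,IMV}. We include a proof.

\begin{lemma}\label{BU}
Let $S^1$ act on $\C^l$ in two ways, each diagonal with positive weights. An equivariant continuous map $f:S^{2l-1}\to\C^l\setminus\{0\}$ from the first action to the second has nonzero degree.
\end{lemma}
\begin{proof}
By smoothing, averaging and normalizing, we may take $f$ to be a smooth equivariant map into $S^{2l-1}$. Consider either action on the sphere, with generating vector field $Y$. Call an invariant $1$-form $\alpha$ a connection if $\alpha(Y)=1$, and set $I(\alpha):=\int\alpha\wedge(d\alpha)^{l-1}$. Along a segment of connections $\alpha_r=\alpha_0+r\beta$, Stokes' theorem gives
\[\frac{d}{dr}I(\alpha_r)=l\int\beta\wedge(d\alpha_r)^{l-1}=0,\]
because the integrand has top degree and is annihilated by the nowhere vanishing field $Y$. So $I$ is the same for all connections. It is nonzero, since the connection $\lambda/\lambda(Y)$ is a contact form. If $\alpha$ is a connection on the target, then $f^*\alpha$ is one on the source, and $\deg(f)\,I(\alpha)=I(f^*\alpha)\neq0$.
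\end{proof}

\section{Meromorphic loops with moment constraints}\label{loops}
In this section and the next we fix a Lagrangian torus $L\subset\C^n$ with $\Amin(L)\geq a>0$, a point $p\in L$, and a vector $m\in\Z^n_{\geq0}$ with $N:=m_1+\dots+m_n\geq1$. For Theorem \ref{ball}, only $m=(1,\dots,1)$ and $N=n$ are needed.

\subsection{Meromorphic loops}
We write points of $S^1=\partial D$ as $\zeta=e^{i\theta}$, and a dot denotes $d/d\theta$. For a function $f$ on $S^1$ put
\[\avg f:=\frac1{2\pi}\int_0^{2\pi}f\,d\theta,\qquad\hat f(k):=\avg{\zeta^{-k}f},\qquad\|f\|^2:=\avg{|f|^2}.\]

\begin{definition}
An $m$-loop is a loop $\gamma:S^1\to L$ of Sobolev class $H^1$ such that $\hat\gamma_j(k)=0$ whenever $k<-m_j$. Its action and its moments are
\[\cA(\gamma):=\int_\gamma\lambda=\pi\sum_{k\in\Z}k\,|\hat\gamma(k)|^2,\qquad\sigma_k(\gamma):=\avg{\zeta^k|\dot\gamma|^2}.\]
We use the notation $\sigma_k$ for arbitrary $H^1$ loops as well.
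\end{definition}

Thus an $m$-loop is the boundary of a meromorphic disk whose $j$th coordinate has a pole of order at most $m_j$ at the origin and no other pole. With $H_m$ as in \eqref{Hw}, Parseval's identity shows that every $m$-loop satisfies
\begin{equation}\label{parseval}
0\leq E(\gamma):=\pi\sum_{j=1}^n\sum_{k\geq-m_j}(k+m_j)|\hat\gamma_j(k)|^2=\cA(\gamma)+Na+\avg{H_m\circ\gamma}.
\end{equation}

\subsection{A parametrix}
Since $L$ is a torus, there is a $\Z^n$-periodic covering map $\iota:\R^n\to L$ with $\iota(0)=p$. Let $G$ be its Jacobian, viewed as a complex $n\times n$ matrix function on $\R^n$. A real basis of a Lagrangian subspace is a complex basis of $\C^n$, so $G$ is invertible. By periodicity, $G$ and $G^{-1}$ are bounded.

Let $\cH:=L^2(S^1,\C^n)$, and let $\Pi$ be the orthogonal projection onto the subspace $\cH_-$ spanned by the negative Fourier modes. The circle acts by $(R_\phi f)(\zeta):=f(e^{-i\phi}\zeta)$. The mode $\zeta^{-k}$ has weight $k$, so all weights in $\cH_-$ are positive. For a continuous loop $x:S^1\to\R^n$, we regard $G(x)$ as a multiplication operator on $\cH$.

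\begin{lemma}\label{parametrix}
There are invertible operators $P(x)$ on $\cH_-$, depending norm-continuously on $x\in C^0(S^1,\R^n)$, such that $P(R_\phi x)R_\phi=R_\phi P(x)$ and such that
\[C(x):=P(x)\Pi G(x)-\Pi:\cH\to\cH_-\]
is a compact operator.
\end{lemma}
\begin{proof}
For $r\in[0,1]$ put $G_r:=G(rx)$ and $B_r:=(\partial_rG_r)G_r^{-1}$. Solve the linear differential equation
\[\partial_rP_r=-P_r\Pi B_r|_{\cH_-},\qquad P_0=G(0)^{-1},\]
in the bounded operators on $\cH_-$, and set $P(x):=P_1$. The solution is invertible and depends continuously on $x$. It is equivariant by uniqueness. We have $P_0\Pi G_0=\Pi$ and
\[\partial_r(P_r\Pi G_r)=P_r\,\Pi B_r(1-\Pi)\,G_r.\]
For a continuous matrix function $B$ on $S^1$, the operator $\Pi B(1-\Pi)$ is compact: it has finite rank when $B$ is a trigonometric polynomial, and these are uniformly dense. Integrating over $r$ shows that $C(x)$ is compact.
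\end{proof}

\subsection{Existence of degenerating loops}
\begin{proposition}\label{existence}
There is a sequence of $m$-loops $\gamma_\nu$, contractible in $L$, such that
\begin{enumerate}
\item[(1)] $\|\dot\gamma_\nu\|\to\infty$;
\item[(2)] $\sigma_k(\gamma_\nu)=0$ for $1\leq k<N$, and $\sigma_N(\gamma_\nu)\in(-\infty,0]$;
\item[(3)] $\gamma_\nu(1)=p$ whenever $\sigma_N(\gamma_\nu)\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V\subset\cH_-$ be the complex span of the functions $\zeta^{-k}e_j$ with $1\leq k\leq m_j$. It has dimension $N$, and an $H^1$ loop $\gamma$ in $L$ is an $m$-loop exactly when $\Pi\dot\gamma\in V$.

For $\eta\in\cH_-$, let $\xi:S^1\to\R^n$ be the primitive of $\eta+\bar\eta$ with $\avg\xi=0$. Given also $\tau\geq0$, put
\[x:=\xi-\min(\tau,1)\,\xi(1),\qquad\gamma:=\iota\circ x.\]
Then $\gamma$ is contractible in $L$, $\dot\gamma=G(x)\dot x$, and $\Pi\dot x=\eta$. If $\tau\geq1$, then $\gamma(1)=p$. Define $F_\tau:\cH_-\oplus V\to\cH_-\oplus\C^N$ by
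\[F_\tau(\eta,c):=\Big(P(x)(\Pi\dot\gamma-c),\ \sigma_1(\gamma),\dots,\sigma_{N-1}(\gamma),\ \sigma_N(\gamma)+\max(\tau-1,0)\Big).\]
This is continuous in $(\tau,\eta,c)$. At a zero of $F_\tau$ we have $\Pi\dot\gamma=c$, so $\gamma$ is an $m$-loop, and it satisfies (2) and (3). Moreover,
\[\|c\|\leq\|\dot\gamma\|,\qquad\|\eta\|\leq\|\dot x\|\leq\sup|G^{-1}|\,\|\dot\gamma\|.\]
So it is enough to show that, for every closed ball $B$ around the origin, some $F_\tau$ has a zero on $\partial B$. Suppose that this fails for some $B$.

The first component of $F_\tau$ equals $\eta+C(x)\dot x-P(x)c$. For $(\eta,c)\in B$ and $\tau\geq0$, the loops $x$ are bounded in $H^1$, so they lie in a compact subset of $C^0$. Hence the operators $P(x)$ and the compact operators $C(x)$ lie in norm-compact families. It follows that the vectors $C(x)\dot x-P(x)c$ lie in a compact subset of $\cH_-$. The numbers $\sigma_k(\gamma)$ are bounded as well, uniformly in $\tau$. After identifying $V$ with $\C^N$, the Leray--Schauder degree of $F_\tau$ on $B$ is therefore defined and independent of $\tau$. For large $\tau$ the last component of $F_\tau$ has no zero in $B$, so this degree is $0$.

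On the other hand, $x=\xi$ when $\tau=0$, and $\sigma_k(R_\phi\gamma)=e^{ik\phi}\sigma_k(\gamma)$. So $F_0$ is equivariant if $\C^N$ is given the weights $1,\dots,N$. Compute its degree as in Section \ref{degree}, truncating $\cH_-$ to the modes $\zeta^{-1},\dots,\zeta^{-\ell}$. The truncated map is an equivariant map between representations of the same finite dimension with positive weights. Its degree is nonzero by Lemma \ref{BU}, a contradiction.
\end{proof}

\begin{example}
For the unit circle in $\C$ and $p=1$, one can take the loops $\zeta^{-N}(\zeta^N+t)/(1+t\zeta^N)$ with $t\nearrow1$. They converge to $\zeta^{-N}$ away from the $N$th roots of $-1$, and one disk bubbles off at each of these roots. The next section shows that the same picture holds for an extremal torus.
\end{example}

\section{Proof of Theorem \ref{ball}}\label{proofball}
\subsection{Passing to a limit}
\begin{lemma}\label{limit}
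Let $\gamma_\nu$ be $m$-loops that are contractible in $L$. After passing to a subsequence, they are smooth, and there are a finite set $\Gamma\subset S^1$ and a smooth $m$-loop $\gamma$ such that $\gamma_\nu\to\gamma$ in $C^\infty_{\mathrm{loc}}(S^1\setminus\Gamma)$ and
\[\cA(\gamma)\leq-a\,\#\Gamma.\]
\end{lemma}
\begin{proof}
Let $u_\nu\in H^{3/2}(D)\subset W^{1,4}(D)$ be the harmonic extension of $\gamma_\nu$. These maps are uniformly bounded by the maximum principle. The derivative
\[\frac{\partial u_\nu}{\partial\bar\zeta}=\sum_{k\geq1}k\,\hat\gamma_\nu(-k)\,\bar\zeta^{\,k-1}\]
is a polynomial in $\bar\zeta$ whose degree and coefficients are bounded independently of $\nu$. Multiply it by a fixed compactly supported function equal to $1$ on $D$, and call the result $b_\nu:\C\to\C^n$. After passing to a subsequence, $b_\nu$ converges in $C^\infty$.

The graph $\tilde u_\nu(\zeta):=(\zeta,u_\nu(\zeta))$ is holomorphic for the almost complex structure on $\C\times\C^n$ given at the point $(\zeta,z)$ by
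\[J_\nu(y_0,y):=\big(iy_0,\ iy-2i\bar y_0\,b_\nu(\zeta)\big).\]
Its boundary lies on $K:=S^1\times L$, which is Lagrangian for $\tilde\omega:=\kappa\omega\oplus\omega$, $\kappa>0$. We have
\[\tilde\omega\big((y_0,y),J_\nu(y_0,y)\big)\geq\kappa|y_0|^2-2|b_\nu||y_0||y|+|y|^2.\]
So $\tilde\omega$ tames all $J_\nu$ and their limit once $\kappa>\sup_{\nu,\zeta}|b_\nu(\zeta)|^2$. The periods of $\lambda|_L$ form a subgroup of $\R$ that misses $(0,a)$, so they lie in $a'\Z$ for some $a'\geq a$. Choose $\kappa$ as above with $\pi\kappa\in a'\Z$. Then every disk with boundary on $K$ has area in $a'\Z$.

By Remark \ref{lattice}, Theorem \ref{gromov} applies with $\hbar=a$. In particular, the $\tilde u_\nu$ are smooth. Their areas are $\pi\kappa+\cA(\gamma_\nu)=\pi\kappa$, because $\gamma_\nu$ is contractible in $L$. So a subsequence converges, away from a finite set $Z$, to the graph of a smooth map $u:(D,\partial D)\to(\C^n,L)$. Put $\gamma:=u|_{S^1}$ and $\Gamma:=Z\cap S^1$. The area inequality reads
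\[\pi\kappa+\cA(\gamma)+a\,\#Z\leq\pi\kappa.\]
Finally, the Fourier coefficients of $\gamma_\nu$ converge to those of $\gamma$ by dominated convergence, so $\gamma$ is an $m$-loop.
\end{proof}

\subsection{Analyzing the bubble points}
The following is an elementary case of Carath\'eodory's theory of trigonometric moments.

\begin{lemma}\label{moments}
Let $\mu$ be a probability measure concentrated on a set $\Gamma\subset S^1$ with $\#\Gamma\leq N$. Suppose that $\int\zeta^kd\mu=0$ for $1\leq k<N$ and that $\int\zeta^Nd\mu\in(-\infty,0]$. Then $\int\zeta^Nd\mu=-1$, and $\Gamma$ is the set of all $N$th roots of $-1$.
\end{lemma}
\begin{proof}
The polynomial $f(\zeta):=\prod_{q\in\Gamma}(1-\bar q\zeta)=1+f_1\zeta+\dots+f_N\zeta^N$ vanishes on $\Gamma$. Hence
\[0=\int f\,d\mu=1+f_N\int\zeta^Nd\mu.\]
So $f_N\neq0$, which means that $\#\Gamma=N$ and $|f_N|=1$. Therefore $\int\zeta^Nd\mu=-1$, and $\mu$ is concentrated on $\Gamma':=\{q\in\Gamma:q^N=-1\}$. The same argument applied to $\Gamma'$ gives $\#\Gamma'=N$.
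\end{proof}

\begin{proposition}\label{key}
Suppose that $H_m<a$ on $L$. Then there is a smooth $m$-loop $\gamma$ with
\[\gamma(1)=p\qquad\text{and}\qquad0\leq E(\gamma)\leq\avg{H_m\circ\gamma}.\]
\end{proposition}
\begin{proof}
Take the loops $\gamma_\nu$ of Proposition \ref{existence}, and let $\gamma$ and $\Gamma$ be given by Lemma \ref{limit}. By \eqref{parseval},
\begin{equation}\label{budget}
0\leq E(\gamma)\leq\avg{H_m\circ\gamma}+(N-\#\Gamma)\,a.
\end{equation}
Since $H_m<a$ on $L$, this gives $\#\Gamma\leq N$.

After passing to a further subsequence, the probability measures
\[\mu_\nu:=\frac{|\dot\gamma_\nu|^2\,d\theta}{2\pi\|\dot\gamma_\nu\|^2}\]
converge weakly to a probability measure $\mu$ on $S^1$. The denominators tend to infinity, while $\dot\gamma_\nu$ stays bounded on compact subsets of $S^1\setminus\Gamma$. So $\mu$ is concentrated on $\Gamma$. Its moments are
\[\int\zeta^kd\mu=\lim_{\nu\to\infty}\frac{\sigma_k(\gamma_\nu)}{\|\dot\gamma_\nu\|^2},\]
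so Lemma \ref{moments} applies, by Proposition \ref{existence}(2). It has three consequences. First, $\#\Gamma=N$, so \eqref{budget} is the asserted inequality. Second, $\sigma_N(\gamma_\nu)\neq0$ for large $\nu$, so $\gamma_\nu(1)=p$ by Proposition \ref{existence}(3). Third, $1\notin\Gamma$, so $\gamma(1)=\lim\gamma_\nu(1)=p$.
\end{proof}

\subsection{Conclusion of the proof}
Let $L\subset\bar B^{2n}(1)$ satisfy $\Amin(L)\geq1/n$, and let $p\in L$ be any point. Take $a=1/n$ and $m=(1,\dots,1)$. Then $H_m(z)=\pi|z|^2-1\leq0$ on $L$. Proposition \ref{key} gives a loop $\gamma$ in $L$ through $p$ with $\avg{H_m\circ\gamma}\geq0$. A continuous nonpositive function with nonnegative mean vanishes identically. Hence $H_m(p)=0$, that is, $p\in\partial\bar B^{2n}(1)$. This proves Theorem \ref{ball}.\qed

\begin{remark}
In this situation $E(\gamma)=0$ as well, so $\gamma$ is the reversed Hopf circle $\zeta\mapsto\zeta^{-1}p$.
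\end{remark}

\section{Proof of Theorem \ref{weighted}}\label{proofweighted}
If $w$ is proportional to an integer vector $m$, the argument just given applies without change. In general we approximate $w$.

\subsection{Approximating the weights}
By Dirichlet's approximation theorem, there are integers $T_\nu\geq1$ and vectors $m^\nu\in\Z^n$ with $|m^\nu-T_\nu w|\to0$. For large $\nu$, the vector $m^\nu$ is nonzero and has nonnegative entries. Since $H_w$ is linear in $w$ and $L$ is compact, there are $\epsilon_\nu\to0$ with
\[H_{m^\nu}\leq T_\nu H_w+\epsilon_\nu\leq\epsilon_\nu\quad\text{on }L.\]
Fix $p\in L$. For large $\nu$, Proposition \ref{key} gives smooth $m^\nu$-loops $\gamma_\nu$ with $\gamma_\nu(1)=p$ and
\[0\leq E(\gamma_\nu)\leq T_\nu\avg{H_w\circ\gamma_\nu}+\epsilon_\nu.\]
It follows that $E(\gamma_\nu)\to0$ and $\avg{H_w\circ\gamma_\nu}\to0$. In particular, $\max_LH_w=0$. As $L$ is connected and $p$ is arbitrary, it remains to show that $dH_w$ vanishes on $T_pL$.

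\subsection{Conclusion of the proof}
The loop with coordinates $\zeta^{m^\nu_j}\gamma_{\nu,j}(\zeta)$ is the boundary of a holomorphic disk $v_\nu:D\to\C^n$. We have $|v_\nu|\leq\max_L|z|$ and $\int_D|v_\nu'|^2=E(\gamma_\nu)$. Define holomorphic maps $g_\nu,f_\nu:D_+\to\C^n$ by
\[g_\nu(s):=v_\nu(e^{is/T_\nu}),\qquad f_{\nu,j}(s):=e^{-ism^\nu_j/T_\nu}\,g_{\nu,j}(s).\]
For real $s$ we have $f_\nu(s)=\gamma_\nu(e^{is/T_\nu})\in L$, and $f_\nu(0)=p$. The map $s\mapsto e^{is/T_\nu}$ is injective on $D_+$, so
\[\int_{D_+}|g_\nu'|^2\leq E(\gamma_\nu)\to0.\]
Since $m^\nu/T_\nu\to w$, there is a constant $C_0$ with $|f_\nu|\leq C_0$ and $|f_\nu'|\leq C_0(1+|g_\nu'|)$. Hence the areas of the $f_\nu$ are bounded, and
\[\limsup_{\nu\to\infty}\int_Uf_\nu^*\omega\leq2C_0^2\operatorname{area}(U)\]
for every open $U\subset D_+$. The set $Z$ in Theorem \ref{gromov}(2) is therefore empty, and a subsequence of $f_\nu$ converges in $C^\infty_{\mathrm{loc}}(D_+)$ to a map $f$ with boundary on $L$.

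Along this subsequence $g_\nu$ converges too, and its limit is constant, equal to $p$. Thus $f_j(s)=e^{-isw_j}p_j$. Differentiating along the real axis shows that $Y:=(-iw_1p_1,\dots,-iw_np_n)$ lies in $T_pL$. At $p$ we have $dH_w=2\pi\,\omega(Y,\cdot)$, and this vanishes on $T_pL$ because $L$ is Lagrangian. This proves Theorem \ref{weighted}.\qed

\end{document}
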